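\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Kth}{\mathbb K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gh}{\mathfrak h}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\pagestyle{plain}

\title{Dominant K-theory and Demazure modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Kac-Moody group of compact type, Kitchloo identified the reduced Dominant K-theory of the classifying space for proper actions with the Grothendieck group of integrable highest weight representations. We give a short proof of this theorem. Demazure modules provide bases for the dominant representation rings of all the compact Levi subgroups at once. Tensoring Fredholm operators with them splits the Dominant K-theory of the Tits building into ordinary K-groups of pairs of finite complexes. In the compact type each pair is a simplex with some of its facets, and the theorem can be read off. The splitting holds for every symmetrizable Kac-Moody group, and it also gives the calculation for the extended compact type, which contains $E_{10}$.
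\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation ring of a compact Lie group is the equivariant K-theory of a point. A non-compact group $G$ does not act properly on a point, and the role of the point passes to the following space.

\begin{defn}
A $G$-CW complex is \emph{proper} if its isotropy groups are compact. It is a \emph{classifying space for proper actions}, written $EG$, if in addition the fixed set of every compact subgroup is contractible.
\end{defn}

Let $G$ be the unitary form of a symmetrizable Kac-Moody group. Kitchloo \cite{Ki} built a cohomology theory $\Kth_G^*$ for proper $G$-CW complexes, Dominant K-theory, out of Fredholm operators on sums of integrable highest weight representations. His main theorem says that, for $G$ of compact type, the reduced Dominant K-theory of $EG$ is the Grothendieck group of these representations. For affine groups this is a form of the theorem of Freed, Hopkins and Teleman \cite{FHT} on loop groups.

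Our purpose is to prove Kitchloo's theorem by a simpler argument. In the compact type, a class in $\Kth_G^0(EG)$ is a family of Fredholm operators parametrized by a simplex, which on the face labelled $J$ commutes with a compact subgroup $K_J$. There is an easy way to produce such families. Take a finite-dimensional subspace $V$ of a highest weight representation, and tensor it with an ordinary Fredholm family that equals the identity on every face whose group fails to preserve $V$. We let $V$ run through the Demazure modules. By triangularity, the resulting classes account exactly for the K-theory of each orbit, and the five lemma extends this to the whole space. What remains is the K-theory of a simplex relative to a union of facets.

The proof in \cite{Ki} starts from the spectral sequence of the skeletal filtration. It expresses the coefficients as Weyl group invariants by means of Dirac induction and the character formula, and identifies the $E_2$-term with compactly supported cohomology of quotients of the Davis complex. It then evaluates these groups using Davis's work (see \cite{Da1,DDJO}) and checks that the spectral sequence collapses. None of these steps is needed here. In particular we do not use the auxiliary results corrected in the erratum \cite{Ki2}. In the affine case there are related calculations by Kitchloo and Morava \cite{KM}, Meinrenken \cite{Me} and Douglas \cite{Do}, which also pass through a complex of representation rings indexed by the faces of the alcove.

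The idea closest to ours is due to Davis, Dymara, Januszkiewicz and Okun \cite{DDJO}. They construct a basis of the group ring of a Coxeter group which contains a basis for the invariants of each finite standard parabolic subgroup, and they use it to split a coefficient system. Bases of this kind go back to Solomon \cite{So} and Steinberg \cite{St}. Our Claim \ref{basis} is an analogue for the modules of Demazure \cite{De}, whose triangularity is well known. What we add is that these basis elements are subspaces of the Hilbert space defining $\Kth^*_G$. They therefore split the K-theory itself, and no differentials or extension problems arise.

\subsection*{Organization of the paper}
Section 2 contains the definitions and statements. In Section 3 we check that the Tits building is a model for $EG$; the calculation of its K-theory does not depend on that section. Section 4 proves the splitting. The compact type is deduced in Section 5 and the extended compact type in Section 6. Section 7 collects a few remarks.

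\section{Background and Statement of Results}

Our references for Kac-Moody theory are \cite{Ka,Ku}. Fix a generalized Cartan matrix $A=(a_{ij})_{i,j\in I}$. As in \cite{Ki}, we assume that $A$ is symmetrizable, so that the highest weight representations below are unitary. The Lie algebra of $A$ has a Cartan subalgebra $\gh$, a Borel subalgebra $\gb$, Chevalley generators $e_i,f_i$, coroots $h_i$, and linearly independent simple roots $\alpha_i$. The Weyl group $W$ is generated by reflections $r_i$, and $W_J$ is the subgroup generated by the $r_j$ with $j\in J$.

Let $G=K(A)$ be the unitary form of the minimal complex Kac-Moody group of $A$. Write $B\subseteq P_J$ for the standard Borel and parabolic subgroups of the complex group, and put $K_J=G\cap P_J$ and $T=K_\varnothing$. A subset $J\subseteq I$ is \emph{spherical} if $W_J$ is finite. In that case $K_J$ is a compact connected Lie group with maximal torus $T$, and its complexified Lie algebra is generated by $\gh$ and the $e_j,f_j$ with $j\in J$.

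The matrix $A$ has \emph{finite type} if $I$ is spherical, and \emph{compact type} if all proper subsets of $I$ are spherical. It has \emph{extended compact type} if $I=I_0\sqcup J_0$ and the non-spherical subsets are exactly those containing $I_0$.

Let $\cS$ be the poset of spherical subsets and let $Q=|\cS|$ be its realization. A point $x\in Q$ lies in the open simplex of a unique chain, and we write $J(x)$ for the smallest member of that chain. For a subcomplex $Z\subseteq Q$ and a subset $M\subseteq I$, define the subcomplex
\[ \partial_M Z=\{x\in Z \mid J(x)\cap M\neq\varnothing\}. \]

\begin{defn}
The \emph{topological Tits building} is the proper $G$-CW complex
\[ X=X(A)=\hocolim_{J\in\cS} G/K_J=(G\times Q)/\!\sim, \]
where $(g,x)\sim(gk,x)$ for $k\in K_{J(x)}$. The part of $X$ lying over a subcomplex $Z\subseteq Q$ is denoted by $X_Z$.
\end{defn}

\begin{thm}[Kitchloo]\label{EG}
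The building $X$ is a model for $EG$.
\end{thm}

By a weight we mean a character of $T$, viewed as an element $\lambda\in\gh^*$ and written $e^\lambda$ in the representation ring $R(T)$. Let $D$ be the set of dominant weights, those with $\lambda(h_i)\geq0$ for all $i$. Let $D_+$ be the subset on which all these inequalities are strict, and let $R_T^\varnothing\subset R(T)$ be the subgroup spanned by $D_+$. The irreducible integrable highest weight representations are the modules $L_\mu$ with $\mu\in D$. Fix a weight $\rho$ with $\rho(h_i)=1$ for all $i$. Then $[L_\mu]\mapsto e^{\mu+\rho}$ identifies their Grothendieck group with $R_T^\varnothing$.

\medskip\noindent
{\bf Dominant K-theory.}
Let $\cH$ be the Hilbert space sum of the representations $L_\mu\otimes\ell^2$ for $\mu\in D$. Let $\cF(\cH)$ be the Atiyah-Segal space of Fredholm operators \cite[\S3]{AS}, based at the identity. The group $G$ acts on it continuously by conjugation. (A point of this space is an operator together with a parametrix. Our constructions are applied to both, and we suppress the parametrix.)

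\begin{defn}
\emph{Dominant K-theory} is the periodic cohomology theory on proper $G$-CW complexes represented by $\cF(\cH)$. Thus
\[ \Kth_G^{-k}(Y)=\pi_k\Map_G(Y,\cF(\cH)) \qquad (k\geq0), \]
and the Bott class $\beta$, of degree two, acts invertibly. For a spherical subset $J$, the \emph{dominant representation ring} $\DR_J\subseteq R(K_J)$ is the span of the irreducible representations of $K_J$ that occur in $\cH$.
\end{defn}

Let $x_0\in Q$ be the vertex $\varnothing$, so that $X_{\{x_0\}}=G/T$. The \emph{reduced} group $\tilde\Kth_G^*(X)$ is the kernel of restriction to this orbit. By Theorem \ref{EG}, any other $G$-map $G/T\to X$ gives the same kernel. We define $\tilde\Kth_G^*(X_Z)$ in the same way when $x_0\in Z$.

Suppose that $A$ has compact type but not finite type, and that $|I|=n+1$. Then $n\geq1$, and $Q$ is the barycentric subdivision of an $n$-simplex $\Delta$ whose facets are the $\partial_{\{i\}}Q$. Collapsing $X_{\partial\Delta}$ gives the \emph{pinch map}
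\[ \pi: X\longrightarrow G_+\wedge_T S^n. \]
By Claim \ref{orbit} below, the Dominant K-theory of the target, relative to its base point, is $\DR_\varnothing[\beta^{\pm1}]$ with $\DR_\varnothing$ in degree $n$. It contains $R_T^\varnothing[\beta^{\pm 1}]$. The main theorem of \cite{Ki} is the following.

\begin{thm}[Kitchloo]\label{main}
Let $A$ be of compact type but not of finite type, with $|I|=n+1$. Then the pinch map induces an isomorphism of graded groups
\[ \pi^*: R_T^\varnothing[\beta^{\pm1}]\xrightarrow{\ \cong\ }\tilde\Kth_G^*(X), \]
where $R_T^\varnothing$ lies in degree $n$. In particular, $[L_\mu]\mapsto\pi^*(e^{\mu+\rho})$ is an isomorphism from the Grothendieck group of integrable highest weight representations onto $\tilde\Kth_G^n(EG)$.
\end{thm}

We deduce it from a formula that holds in every type. Let $\Lambda=W\cdot D$ be the set of weights in the Tits cone, and for $\lambda\in\Lambda$ put
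\[ M(\lambda)=\{i\in I\mid \lambda(h_i)>0\}. \]

\begin{thm}\label{split}
Let $A$ be any symmetrizable generalized Cartan matrix. For every subcomplex $Z\subseteq Q$ and every $k\geq2$ there is an isomorphism
\[ \Phi:\ \bigoplus_{\lambda\in\Lambda}K^{-k}(Z,\partial_{M(\lambda)}Z)\xrightarrow{\ \cong\ }\Kth_G^{-k}(X_Z), \]
compatible with restriction to subcomplexes. Here $K^*$ is ordinary complex K-theory.
\end{thm}

By periodicity, this determines the groups in all degrees. It also recovers the second calculation of \cite{Ki}, without the hypothesis $n>1$ made there.

\begin{thm}\label{ext}
Let $A$ be of extended compact type with $|I_0|=n+1$, and let $Z\subseteq Q$ be the realization of the poset of proper subsets of $I_0$. Then the restriction map $\Kth_G^*(X)\to\Kth_G^*(X_Z)$ is injective. The reduced groups vanish in degrees $\not\equiv n \pmod 2$. In degrees $\equiv n \pmod 2$, the map between them is isomorphic to the inclusion of free abelian groups
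\[ \Z\{\lambda\in\Lambda\mid M(\lambda)=I_0\}\ \subseteq\ \Z\{\lambda\in\Lambda\mid M(\lambda)\supseteq I_0\}. \]
\end{thm}

Here $X_Z=G\times_{K_{I_0}}X(A_0)$, where $A_0$ is the submatrix on $I_0$. So $\Kth_G^*(X_Z)$ is the group called ${}^A\Kth^*_{K_{I_0}(A)}(X(A_0))$ in \cite{Ki}.

\section{Structure of the building}

We include a proof of Theorem \ref{EG} so that the statement about $EG$ does not rest on \cite{Ki}. It uses Kitchloo's filtration by Schubert varieties, but works with the longest element of each coset in place of the shortest.

For $u\in W$ let $I_u=\{i\in I \mid l(ur_i)<l(u)\}$. This set is spherical \cite[Lemma 4.7.2]{Da2}, and it is empty only for $u=1$. We need three standard facts; for the first two see \cite[Chapters 5--7]{Ku}.

\begin{enumerate}
\item[(a)] The space $G/K_L$ is the flag variety of $P_L$. It is a CW complex with cells $C_u(L)=BuP_L/P_L$, indexed by the $u\in W$ with $I_u\cap L=\varnothing$. For such $u$ and for $L'\subseteq L$, the projection $C_u(L')\to C_u(L)$ is bijective.
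\item[(b)] Let $U\subseteq W$ be finite and closed downwards in the Bruhat order. The cells indexed by elements of $U$ form a subcomplex of $G/K_L$, which is a projective variety and is the image of the corresponding subcomplex of $G/T$. If $W_JU=U$, then the elements of $P_J$ act on it by algebraic automorphisms.
\item[(c)] Every compact subgroup of $G$ is conjugate into some $K_J$ with $J$ spherical.
\end{enumerate}
Fact (c) is due to Kac and Peterson. It also follows from the fixed point theorem for buildings: a compact orbit in $G/T$ meets finitely many cells, so it is a bounded set of chambers, and a type-preserving group with a bounded orbit stabilizes a spherical residue \cite[Chapter 12]{AB}.

\begin{proof}[Proof of Theorem \ref{EG}]
By (c), it suffices to show that $X^H$ is contractible when $H\subseteq K_J$ and $J$ is spherical. List the cosets $W_Jw$ as $\Theta_0=W_J,\Theta_1,\dots$ so that the lengths of their shortest elements do not decrease. Passing to the shortest element of a coset preserves the Bruhat order \cite[Proposition 2.5.1]{BB}, so (b) applies to $\Theta_0\cup\dots\cup\Theta_m$. Let $F_m(L)\subseteq G/K_L$ be the resulting variety, with $F_{-1}(L)=\varnothing$, and put
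\[ Y_m(L)=F_m(L)^H,\qquad X_m=\hocolim_{L\in\cS}Y_m(L). \]
Then $X^H$ is the union of the $X_m$, with the direct limit topology. Each $Y_{m-1}(L)$ is a closed subvariety of the projective variety $Y_m(L)$. Such a pair can be triangulated \cite{Hi}, so the inclusion is a cofibration.

Fix $m\geq0$, let $v$ be the longest element of $\Theta_m$, and put $E=I_v\in\cS$. A reduced word for any $u\in\Theta_m$ is a terminal segment of a reduced word for $v$, so $I_u\subseteq E$. Hence $u\in\Theta_m$ indexes a cell of $G/K_L$ if and only if it indexes a cell of $G/K_{L\cap E}$. By (a), the projection
\[ F_m(L\cap E)\smallsetminus F_{m-1}(L\cap E)\longrightarrow F_m(L)\smallsetminus F_{m-1}(L) \]
is an $H$-equivariant bijection. The left-hand square below, which consists of compact Hausdorff spaces, is therefore a pushout along a cofibration.
\[
\begin{CD}
Y_{m-1}(L\cap E) @>>> Y_m(L\cap E)\\
@VVV @VVV\\
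Y_{m-1}(L) @>>> Y_m(L)
\end{CD}
\qquad\qquad
\begin{CD}
Y_{m-1}(E) @>>> Y_m(E)\\
@VVV @VVV\\
X_{m-1} @>>> X_m
\end{CD}
\]
Now take the homotopy colimit over $L\in\cS$. For each $L'\subseteq E$, the poset $\{L\in\cS\mid L'\subseteq L\cap E\}$ has a least element. So $L\mapsto L\cap E$ is a homotopy cofinal functor to the poset of subsets of $E$ \cite[Chapter XI, \S9]{BK}, and $E$ is terminal in that poset. Thus $\hocolim_L Y(L\cap E)\to Y(E)$ is an equivalence for any diagram $Y$, and we obtain a homotopy pushout equivalent to the right-hand square.

If $m=0$, then $E=J$, and $X_0\simeq Y_0(J)$ is a point. If $m\geq1$, then every $u\in\Theta_m$ has $\varnothing\neq I_u\subseteq E$ and so indexes no cell of $G/K_E$. In this case $Y_{m-1}(E)=Y_m(E)$, and $X_{m-1}\to X_m$ is an equivalence. Hence $X^H$ is an increasing union of contractible spaces along cofibrations, and it is contractible.
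\end{proof}

\section{Dominant K-theory}

In this section we prove Theorem \ref{split}. We begin with the value of the theory on an orbit, following the argument of \cite[\S4]{Ki}. The input is the equivariant Atiyah-J\"anich theorem \cite{Se,Ma}, in the model of \cite[\S\S3, 6]{AS}: if $H$ is a compact Lie group and $\mathcal L$ is a separable Hilbert space containing every irreducible representation of $H$ infinitely often, then the index of families is an isomorphism
\[ \pi_k\,\cF(\mathcal L)^H\cong R(H)\otimes K^{-k}(\pt)\qquad(k\geq0). \]

\begin{claim}\label{orbit}
For spherical $J$ and $k\geq 0$, the index is an isomorphism
\[ \Kth_G^{-k}(G/K_J)=\pi_k\,\cF(\cH)^{K_J}\cong\DR_J\otimes K^{-k}(\pt). \]
\end{claim}

\begin{proof}
An irreducible representation of $K_J$ that occurs in $\cH$ occurs infinitely often. Let $\cH'$ be the Hilbert sum of countably many copies of each of the others. By Schur's lemma,
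\[ \cF(\cH\oplus\cH')^{K_J}=\cF(\cH)^{K_J}\times\cF(\cH')^{K_J}. \]
The index of a family in the first factor involves only irreducibles from $\cH$, and that of a family in the second involves only irreducibles from $\cH'$. The direct sum of these two index maps is an isomorphism by the theorem just quoted, so each of them is.
\end{proof}

\noindent
{\bf Demazure modules.}
Write $\nu\leq\lambda$ if $\lambda-\nu$ is a sum of simple roots, and let $\hgt(\lambda-\nu)$ be the number of summands. Each $\lambda\in\Lambda$ has a unique dominant $W$-conjugate $\lambda^+$. The weights of $L_\mu$ are all $\leq\mu$, their multiplicities are finite and $W$-invariant, and $\mu$ has multiplicity one \cite[Chapters 3, 9, 10]{Ka}. If $\nu$ is a weight of $L_\mu$, then an element $\nu'\in W\nu$ minimizing $\hgt(\mu-\nu')$ is dominant. Hence
\begin{equation}\label{wts}
\nu\in\Lambda\quad\text{and}\quad\nu^+\leq\mu\qquad\text{for every weight $\nu$ of $L_\mu$.}
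\end{equation}
For $\lambda\in\Lambda$, let $v_\lambda$ span the weight space of weight $\lambda$ in $L_{\lambda^+}$. Define the \emph{Demazure module} and the \emph{depth} of $\lambda$ by
\[ V_\lambda=\cU(\gb)\,v_\lambda\subseteq L_{\lambda^+},\qquad d(\lambda)=\hgt(\lambda^+-\lambda)\geq0. \]
By \eqref{wts}, every weight $\nu\neq\lambda$ of $V_\lambda$ satisfies $\lambda<\nu\leq\nu^+\leq\lambda^+$. So $V_\lambda$ is finite-dimensional, and $d(\nu)<d(\lambda)$ for all such $\nu$. If $\lambda$ is dominant, then $V_\lambda$ is the highest weight line.

\begin{claim}\label{basis}
Let $J$ be spherical, and put $\Lambda_J=\{\lambda\in\Lambda\mid J\cap M(\lambda)=\varnothing\}$. The subspaces $V_\lambda$ with $\lambda\in\Lambda_J$ are stable under $K_J$, and their classes form a basis of $\DR_J$.
\end{claim}

\begin{proof}
Let $\lambda=w\lambda^+\in\Lambda$ and suppose that $\lambda(h_j)\leq0$. One of $\pm w^{-1}\alpha_j$ is a positive root, so $\lambda+\alpha_j$ and $\lambda-\alpha_j$ are not both weights of $L_{\lambda^+}$. Thus $v_\lambda$ is killed by $f_j$ or by $e_j$. In the second case it is a highest weight vector, of weight $\lambda(h_j)\leq0$, in a finite-dimensional $\mathfrak{sl}_2$-module. So $f_jv_\lambda=0$ in both cases. The Poincar\'e-Birkhoff-Witt theorem gives $\cU(\gb\oplus\C f_j)=\cU(\gb)\,\C[f_j]$, and therefore $f_j$ preserves $V_\lambda$. For $\lambda\in\Lambda_J$ this applies to all $j\in J$, so the connected group $K_J$ preserves $V_\lambda$, and $v_\lambda$ is a lowest weight vector for it.

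The irreducible representations $U_\nu$ of $K_J$ are indexed by their lowest weights $\nu$, which satisfy $\nu(h_j)\leq0$ for $j\in J$. If $U_\nu$ occurs in $\cH$, then $\nu\in\Lambda_J$ by \eqref{wts}. For $\lambda\in\Lambda_J$, decomposing $V_\lambda$ gives a finite sum
\[ [V_\lambda]=[U_\lambda]+\sum_{\nu\in\Lambda_J,\ d(\nu)<d(\lambda)}c_{\lambda\nu}\,[U_\nu]. \]
In particular $U_\lambda$ does occur in $\cH$, so the $[U_\lambda]$ with $\lambda\in\Lambda_J$ are a basis of $\DR_J$. The displayed relations are unitriangular with respect to depth, so the $[V_\lambda]$ are a basis too.
\end{proof}

\noindent
{\bf The splitting.}
For $\lambda\in\Lambda$, the space $V_\lambda\otimes\ell^2$ is a closed subspace of $\cH$. Since $V_\lambda$ is finite-dimensional, we have a continuous based map
\[ \varphi_\lambda:\cF(\ell^2)\longrightarrow\cF(\cH),\qquad \varphi_\lambda(F)=(1_{V_\lambda}\otimes F)\oplus1, \]
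where the last term is the identity of the orthogonal complement. If $\lambda\in\Lambda_J$, then $\varphi_\lambda$ takes values in $\cF(\cH)^{K_J}$ by Claim \ref{basis}. The index of $1_{V_\lambda}\otimes F$ is $V_\lambda$ tensored with the index of $F$. So under Claim \ref{orbit}, the map induced on homotopy groups is
\begin{equation}\label{index}
K^{-k}(\pt)\longrightarrow\DR_J\otimes K^{-k}(\pt),\qquad a\longmapsto[V_\lambda]\otimes a.
\end{equation}

\begin{proof}[Proof of Theorem \ref{split}]
A $G$-map on $X_Z$ is determined by its restriction to $Z$. So $\Kth_G^{-k}(X_Z)=\pi_k\Gamma(Z)$ and $K^{-k}(Z,\partial_{M(\lambda)}Z)=\pi_k\Gamma_\lambda(Z)$, where
\begin{align*}
\Gamma(Z)&=\{f:Z\to\cF(\cH)\mid f(x)\text{ is fixed by }K_{J(x)}\text{ for all }x\},\\
\Gamma_\lambda(Z)&=\{f:Z\to\cF(\ell^2)\mid f=1\text{ on }\partial_{M(\lambda)}Z\}.
\end{align*}
Composition with $\varphi_\lambda$ maps $\Gamma_\lambda(Z)$ to $\Gamma(Z)$. Indeed, at each point $x$ either $x\in\partial_{M(\lambda)}Z$ and $f(x)=1$, or else $\lambda\in\Lambda_{J(x)}$. These maps commute with restriction to subcomplexes. Let $\Phi$ be the sum of the homomorphisms that they induce on $\pi_k$.

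We prove that $\Phi$ is bijective for all $k\geq2$ by induction on the number of simplices, starting from $Z=\varnothing$. Let $Z$ be obtained from $Z'$ by attaching an $m$-simplex $\sigma$. Then $J(x)$ has a constant value $J$ on the interior of $\sigma$, and $J(x)\supseteq J$ on its boundary. So the restriction $\Gamma(Z)\to\Gamma(Z')$ is a pullback of the fibration
\[ \Map(\sigma,\cF(\cH)^{K_J})\longrightarrow\Map(\partial\sigma,\cF(\cH)^{K_J}), \]
and its fibre is $\Omega^m\cF(\cH)^{K_J}$. In the same way, $\Gamma_\lambda(Z)\to\Gamma_\lambda(Z')$ is a fibration with fibre $\Omega^m\cF(\ell^2)$ if $\lambda\in\Lambda_J$. If $\lambda\notin\Lambda_J$, then $\sigma\subseteq\partial_{M(\lambda)}Z$ and this restriction is a homeomorphism.

Compare the direct sum over $\lambda$ of the long exact sequences of the latter fibrations with the long exact sequence of the former. By \eqref{index}, the map on the $q$-th homotopy groups of the fibres is
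\[ \bigoplus_{\lambda\in\Lambda_J}K^{-q-m}(\pt)\longrightarrow\DR_J\otimes K^{-q-m}(\pt),\qquad(a_\lambda)\longmapsto\sum_\lambda[V_\lambda]\otimes a_\lambda. \]
This is an isomorphism for all $q\geq1$ by Claim \ref{basis}. The five lemma completes the induction.
\end{proof}

\section{The Dominant K-theory in the compact type}

Now $Q=\Delta$ is a simplex of dimension $n\geq1$, and $\partial_M\Delta$ is the union of the facets labelled by $M$. There are three possibilities for $K^*(\Delta,\partial_M\Delta)$.
\begin{enumerate}
\item[(i)] If $M=\varnothing$, it is $K^*(\Delta)$, and it restricts isomorphically to $K^*(x_0)$.
\item[(ii)] If $\varnothing\neq M\neq I$, the facets labelled by $M$ have a common vertex. Their union is contractible, so the group is zero.
\item[(iii)] If $M=I$, it is $\tilde K^*(S^n)$, and it restricts to zero in $K^*(x_0)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
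Apply Theorem \ref{split} to $Z=\Delta$ and to $Z=\{x_0\}$. Restriction to the orbit $G/T$ is then the direct sum over $\lambda\in\Lambda$ of the maps
\[ K^{-k}(\Delta,\partial_{M(\lambda)}\Delta)\longrightarrow K^{-k}(x_0). \]
By (i)--(iii), its kernel consists of the summands with $M(\lambda)=I$, that is, with $\lambda\in D_+$. Hence for $k\geq2$ we have
\[ \Phi:\ \bigoplus_{\lambda\in D_+}\tilde K^{-k}(S^n)\xrightarrow{\ \cong\ }\tilde\Kth_G^{-k}(X). \]
For $\lambda\in D_+$, the families $\varphi_\lambda\circ f$ equal the identity on $\partial\Delta$, so they factor through the pinch map. Moreover $V_\lambda$ is a line on which $T$ acts by $e^\lambda$. By \eqref{index} with $J=\varnothing$, the map $\Phi$ on this summand is $a\mapsto\pi^*(e^\lambda\otimes a)$. This proves the theorem in degrees $\leq-2$. Since $\pi^*$ and restriction commute with $\beta$, it holds in all degrees.
\end{proof}

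\begin{remark}
The remaining summands are those with $M(\lambda)=\varnothing$. For these, $V_\lambda$ is stable under every $f_i$ by the proof of Claim \ref{basis}, so $L_{\lambda^+}=V_\lambda$ is finite-dimensional. The stabilizer of $\lambda^+$ is a standard parabolic subgroup \cite[Proposition 3.12]{Ka}, and it has finite index in the infinite group $W$. In the compact type it must be $W$ itself. So the complement of $\tilde\Kth_G^*(X)$ in $\Kth_G^*(X)$ lies in even degrees and is spanned, over $\Z[\beta^{\pm1}]$, by the one-dimensional highest weight representations of $G$.
\end{remark}

\section{The extended compact type}

\begin{proof}[Proof of Theorem \ref{ext}]
The poset $\cS$ is the product of the poset of proper subsets of $I_0$ with the poset of all subsets of $J_0$. Hence
\[ Q=\Delta\times[0,1]^{J_0},\qquad Z=\Delta\times\{0\}, \]
where $\Delta$ is an $n$-simplex with facets labelled by $I_0$. Note that $n\geq1$, because $I_0$ is not spherical. For $i\in I_0$, the subcomplex $\partial_{\{i\}}Q$ is the product of the $i$-th facet with the cube. For $j\in J_0$, the subcomplex $\partial_{\{j\}}Q$ is the face on which the $j$-th coordinate equals $1$.

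If $M$ meets $J_0$, then $(Q,\partial_MQ)$ is a product of pairs, one of which is $([0,1],\{1\})$, so its K-theory vanishes. If $M\subseteq I_0$, then $(Q,\partial_MQ)$ deformation retracts onto $(Z,\partial_MZ)$. By Theorem \ref{split}, the restriction $\Kth_G^{-k}(X)\to\Kth_G^{-k}(X_Z)$ is therefore the inclusion of the summands with $M(\lambda)\subseteq I_0$ into
\[ \bigoplus_{\lambda\in\Lambda}K^{-k}(\Delta,\partial_{M(\lambda)\cap I_0}\Delta). \]
Cases (i)--(iii) of Section 5, with $I_0$ in place of $I$, show that the reduced part of this sum consists of one copy of $\tilde K^{-k}(S^n)$ for each $\lambda$ with $M(\lambda)\supseteq I_0$. Periodicity gives the other degrees.
\end{proof}

For $E_{10}$, the set $I_0$ is the affine subdiagram $E_9$ and $n=8$. The reduced theory lies in even degrees. It has one generator for each weight of the Tits cone that is positive on the nine affine coroots and nonpositive on the tenth coroot.

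\section{Further remarks}

\noindent
{\bf Other types.}
The complex $Q$ is a cone on the vertex $x_0$. So for every symmetrizable $A$, Theorem \ref{split} gives
\[ \tilde\Kth_G^{*}(EG)\ \cong\bigoplus_{\lambda\in\Lambda,\ M(\lambda)\neq\varnothing}\tilde K^{*-1}(\partial_{M(\lambda)}Q). \]
These groups need not be free. Let $N$ be a nonempty finite flag complex with vertex set $I$. For $i\neq j$, put $a_{ij}=0$ if $i$ and $j$ span an edge, and $a_{ij}=-2$ otherwise. The nonempty spherical subsets are the simplices of $N$, so $\partial_IQ$ is the barycentric subdivision of $N$. Each weight in $D_+$ then contributes a copy of $\tilde K^{*-1}(N)$. Taking for $N$ a flag triangulation of the real projective plane produces torsion.

\medskip\noindent
{\bf Other results of \cite{Ki}.}
Kitchloo also represents the classes $\pi^*(e^{\mu+\rho})$ by families of cubic Dirac operators, compares the group $\Kth_G^*(X_Z)$ of Theorem \ref{ext} with the Dominant K-theory of $K_{I_0}$ itself, and computes a dual homology theory. These results are separate from Theorem \ref{main}. We have neither used nor reproved them.

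\end{document}
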